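\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{{\sc Theorem}}[section]
\newtheorem{lemma}[theorem]{{\sc Lemma}}
\newtheorem{corollary}[theorem]{{\sc Corollary}}
\newtheorem{proposition}[theorem]{{\sc Proposition}}
\newtheorem{remark}[theorem]{{\sc Remark}}
\newtheorem{definition}[theorem]{{\sc Definition}}

\def\Pn#1{{\bf P}^{#1}}
\def\F{{\bf F}}
\def\cP{{\mathcal P}}
\def\cZ{{\mathcal Z}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Maximal partial ovoids of bounded complexity on quadrics and Hermitian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that in large characteristic no maximal partial ovoid of bounded algebraic complexity comes near the counting bound, on any quadric of dimension at least $4$ or Hermitian variety of dimension at least $3$. The smallest ones of bounded complexity over $\F_q$ have order $q^2$ and $q^3$ respectively, while random constructions give $q\log q$ and $q^2\log q$. This proves the algebraic case, in large characteristic, of a conjecture of Schillewaert and Verstra\"ete on $Q^-(5,q)$, and of its analog for maximal partial spreads of $PG(3,q)$. The conjecture for arbitrary sets remains open. For $q=4^h\ge16$ we construct from a double six a partial ovoid of $Q^-(5,q)$ with $6q-24$ points that covers all but $O(q^2)$ points.
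\end{abstract}

\section{Introduction}

{\bf Generalities}.
Let $\cP$ be the set of points of a nonsingular quadric in $PG(n,q)$, or of a nonsingular Hermitian variety in $PG(n,q^2)$. A {\it partial ovoid} is a subset $D\subset\cP$ in which no two distinct points are orthogonal. A point of $\cP$ is {\it covered} by $D$ if it is orthogonal to a point of $D$. Thus $D$ is maximal exactly when it covers $\cP$, and counting shows that its size then has order at least $q$, respectively $q^2$. By the Klein correspondence, the partial ovoids of $Q^+(5,q)$ are the partial line spreads of $PG(3,q)$.

Whether the counting bound has the right order is an old problem, see the survey \cite{DKMS}. Glynn \cite{Gl} proved the lower bound $2q$ for $Q^+(5,q)$, and Ebert and Hirschfeld \cite{EH} the lower bound $2q+1$ for $Q^-(5,q)$. G\'acs and Sz\H onyi \cite{GS} found maximal partial spreads of size $O(q\log q)$. Recently Schillewaert and Verstra\"ete \cite{SV} obtained by a random process maximal partial ovoids of size $O(q\log q)$ on quadrics and $O(q^2\log q)$ on Hermitian varieties. They conjecture that on $Q^-(5,q)$ the minimum size divided by $q$ tends to infinity, and they ask for which of these spaces the logarithm is necessary.

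In neighboring problems the counting bound is attained by algebraic varieties. Segre's complete caps of size $3q+2$ in $PG(3,q)$, $q$ even, are an example \cite{Se}. So are the complete caps of Cossidente, Csajb\'ok, Marino and Pavese \cite{CCMP}, which exist in every characteristic and are obtained by twisting with the Frobenius map of a field extension. It is therefore natural to ask if a construction of this kind gives a maximal partial ovoid of the order of the counting bound.

\

{\bf The main results of the paper and the conjecture}.
We answer this question in the negative when the characteristic is large. We consider two cases:

\smallskip

(O) $\cP$ is a nonsingular quadric in $PG(n,q)$, $n\ge5$, and $q=r^e$, $e\ge1$;

(U) $\cP$ is a nonsingular Hermitian variety in $PG(n,q^2)$, $n\ge4$, and $r=q$, $e=2$.

\smallskip

\noindent
In both cases the ground field of $\cP$ is $\F_{r^e}$, and we regard $\F_{r^e}^{n+1}$ as a vector space over $\F_r$.

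\begin{definition}\label{complexity}
A set $A\subset\cP$ has complexity at most $M$ over $\F_r$ if $n,e\le M$ and, in some $\F_r$-basis, the vectors that represent points of $A$ are defined by a first order formula of length at most $M$ in the language of rings, with parameters in $\F_r$.
\end{definition}

The definition allows a bounded number of curves of bounded degree, conditions such as being a square, Baer subgeometries, and equations in the Frobenius map $x\mapsto x^r$.

\begin{theorem}\label{main}
For every $M$ there are $p_0$ and $c>0$ with the following property. Let $\cP$ be as in {\rm (O)} or {\rm (U)}, in characteristic at least $p_0$. Let $A\subset\cP$ have complexity at most $M$ over $\F_r$, and suppose that $|A|\le c\,r^{e+1}$. Then every partial ovoid $D\subset A$ leaves at least $c\,|\cP|$ points uncovered.
\end{theorem}

Notice that $D$ itself need not be algebraic. Since the counting bound has order $r^e$, the maximal partial ovoids of bounded complexity miss it by a full factor $r$. For $r=q$ this is sharp, see Corollary \ref{sharp}.

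The assumption on the characteristic cannot be dropped, even on the quadric of the conjecture.

\begin{theorem}\label{six}
Let $q=4^h\ge16$. Then $Q^-(5,q)$ has a partial ovoid of size $6q-24$, contained in the union of six conics, which leaves at most $66q^2$ of the $(q+1)(q^3+1)$ points uncovered.
\end{theorem}

We neither prove nor disprove the conjecture of \cite{SV} for arbitrary sets. Theorem \ref{main} excludes counterexamples of bounded complexity in large characteristic. Theorem \ref{six} shows that the conjecture cannot be proved for all $q$ by showing that $O(q)$ pairwise non-orthogonal points always leave a positive proportion of the quadric uncovered.

\

{\bf The proof in brief}.
Let $Z$ be a variety with about $r^e$ points. The points of $Z$ orthogonal to a general point $y$ form a finite set, on which Frobenius acts. We look for $y$ such that this action has no fixed point, for all components $Z$ of the closure of $D$ at once.

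For plane curves and the lines of a plane this method is known. Ughi \cite{U} treated unions of conics by character sums, Entin \cite{En} studied the monodromy of hyperplane sections of curves over finite fields, and Asgarli, Ghioca and Yip \cite{AGY} studied which plane curves give blocking sets. In our situation there are two further difficulties. First, only tangent hyperplanes are available. For these, different curves can give dependent coverings, as do the two conics on the Klein quadric defined by opposite reguli. We show that the partial ovoid condition excludes all such dependence. Second, for $e>1$ the variety $Z$ lies in a product of conjugate spaces which Frobenius permutes. We reduce to curves by fixing all conjugates of $y$ but one.

\

{\bf Structure of the paper}.
In Section 2 we compute the monodromy of the tangent hyperplane sections of a curve on a quadric. In Sections 3 and 4 we find a Galois element without fixed points, in the cases (O) and (U) respectively. In Section 5 we pass to finite fields, prove Theorem \ref{main}, and apply it to partial spreads and inversive planes. Section 6 is independent of the others and contains the construction in characteristic two.

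\section{Tangent hyperplane sections of a curve on a quadric}

In this section the ground field is algebraically closed of characteristic $0$. We use the uniform position theorem: the monodromy group of the hyperplane sections of an irreducible curve of degree $d$ is the symmetric group $S_d$ (\cite{ACGH}, III.1).

\begin{lemma}\label{curves}
Let $C\subset\Pn N$, $N\ge2$, be a reduced curve whose components $C_j$ have degrees $d_j\ge2$. Then the monodromy group of the hyperplane sections of $C$ is $\prod_jS_{d_j}$.
\end{lemma}

\begin{proof}
After a general projection we may assume $N=2$. By biduality the duals of the $C_j$ are distinct curves, and a general tangent line to $C_j$ is simply tangent at one point and otherwise transversal to $C$. So the group contains a transposition of two points on $C_j$ which fixes all other points. The group maps onto $S_{d_j}$, hence the conjugates of this transposition generate the factor $S_{d_j}$.
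\end{proof}

\begin{proposition}\label{tangent}
Let $Q\subset\Pn n$, $n\ge5$, be a smooth quadric, and let $C\subset Q$ be a reduced curve with components $C_j$ of degrees $d_j$. Suppose that the general point of each $C_j$ is orthogonal to only finitely many points of $C$. Then:

\smallskip

(a) $d_j\ge2$ for all $j$;

\smallskip

(b) the monodromy group of the sections $C\cap y^\perp$, $y\in Q$, is $\prod_jS_{d_j}$.
\end{proposition}

\begin{proof}
Any two points of a line in $Q$ are orthogonal, so (a) holds.

Let $G$ be an irreducible component of the variety of planes $\Pi\subset Q$. Each $\Pi^\perp$ has dimension $n-3$, and the orthogonal group is transitive on the planes, on $Q$, and on $\Pn n\setminus Q$. Therefore the set $\{\Pi\in G:x\in\Pi^\perp\}$ has codimension at least $2$ if $x\in Q$, and at least $3$ if $x\notin Q$. It follows that a general $\Pi^\perp$ is disjoint from any given constructible set $J$ with
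$$
\dim J\le2,\qquad \dim(J\cap Q)\le1.
$$

This applies to $J=C$. It also applies to the union $J_x$ of the lines $\overline{xx'}$, $x'\in C\setminus\{x\}$, for general $x\in C_j$. Indeed, such a line meets $Q$ only in $x$ and $x'$ unless these points are orthogonal, so $J_x\cap Q$ lies in the union of $C$ and finitely many lines.

Thus the pairs $(x,\Pi)$ with $J_x\cap\Pi^\perp\ne\emptyset$ are not dense in $C_j\times G$. For general $\Pi$ the projection from $\Pi^\perp$ is then regular on $C$ and maps $C$ birationally onto a plane curve, with components of degrees $d_j$. The hyperplanes through $\Pi^\perp$ are the $y^\perp$ with $y\in\Pi\subset Q$. By Lemma \ref{curves}, this subfamily already has monodromy group $\prod_jS_{d_j}$.
\end{proof}

\section{Subvarieties of the Weil restriction of a quadric}

In Sections 3 and 4, $F$ is a field of characteristic $0$ with algebraic closure $k$, such that $\Gal(k/F)\cong\widehat{\bf Z}$. We fix a topological generator $\sigma$, and denote by $E$ the extension of $F$ of degree $e$.

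Let $Q\subset\Pn n_E$, $n\ge5$, be a smooth quadric with bilinear form $\langle\ ,\ \rangle$, and let $X$ be its Weil restriction to $F$. Then
$$
X(F)=Q(E),\qquad X_k=\prod_{i\in{\bf Z}/e}Q_i,
$$
where $\sigma$ takes $Q_i$ to $Q_{i+1}$. For $S\subset{\bf Z}/e$, a subscript $S$ on a point or a subvariety denotes its projection to $Q_S=\prod_{i\in S}Q_i$.

Let $y=(y_i)$ be the generic point of $X$, and let $L$ be an algebraic closure of $k(X)$. For an irreducible closed $W\subset Q_S$ put
$$
\Omega(W)=\{w\in W(L):\langle w_i,y_i\rangle=0\ \mbox{ for all } i\in S\}.
$$
The tangent hyperplane sections of $Q_i$ are irreducible. So $\Omega(W)$ is the geometric generic fiber over $X$ of an irreducible incidence variety of dimension $\dim W+\dim X-|S|$. In particular it is finite if $\dim W\le|S|$. Applying the same count to the projections of $W$, we get
\begin{equation}\label{rado}
\Omega(W)\ne\emptyset\quad\Longrightarrow\quad\dim W_T\ge|T|\ \mbox{ for all }T\subset S.
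\end{equation}

\begin{definition}
The variety $W\subset Q_S$ is primitive if $\dim W=|S|$, and $\dim W_T>|T|$ for every nonempty proper subset $T\subset S$.
\end{definition}

\begin{lemma}\label{block}
Let $Z\subset X$ be a geometrically irreducible closed subvariety over $F$, with $\dim Z\le e$ and $\Omega(Z)\ne\emptyset$. Then $Z_S$ is primitive for some subgroup $S\subset{\bf Z}/e$.
\end{lemma}

\begin{proof}
Call $S$ tight if $\dim Z_S=|S|$. By (\ref{rado}) the whole group is tight. Transcendence degree is submodular, so for tight $S$ and $T$
$$
\dim Z_{S\cap T}\le\dim Z_S+\dim Z_T-\dim Z_{S\cup T}\le|S\cap T|,
$$
and $S\cap T$ is tight. Let $S$ be the smallest tight set containing $0$. Since $Z$ is defined over $F$, the smallest tight set containing $j$ is $S+j$. For $j\in S$ this gives $S+j\subset S$, so $S$ is a subgroup. A nonempty tight subset of $S$ contains some $S+j=S$, so $Z_S$ is primitive.
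\end{proof}

Let $K\subset L$ be the algebraic closure of $k(y_1,\dots,y_{e-1})$, and let
$$
N=\Gal(L/K(y_0)).
$$

\begin{proposition}\label{product}
Let $\cW$ be a finite set of primitive varieties $W\subset Q_{S(W)}$ with $0\in S(W)$ and $\Omega(W)\ne\emptyset$. Suppose that $\langle w_0,w'_0\rangle$ is not identically zero on $W\times W'$ for any $W,W'\in\cW$, equal or not. Then each $\Omega(W)$ can be divided into parts of size at least $2$, so that $N$ acts on $\coprod_W\Omega(W)$ as the product of the symmetric groups of all the parts.
\end{proposition}

\begin{proof}
For $W\in\cW$ and $S=S(W)$, consider the variety over $K$
$$
\Gamma(W)=\{w\in W:\langle w_i,y_i\rangle=0\ \mbox{ for } i\in S\setminus\{0\}\}.
$$
It is the nonempty geometric generic fiber of an irreducible incidence variety over $Q_1\times\dots\times Q_{e-1}$, and it has pure dimension $1$. Let $w$ be the generic point of one of its components. Then $(w,y_1,\dots,y_{e-1})$ is generic in the incidence variety. Hence $w$ is generic in $W$ over $k$, and over $k(w)$ the point $(y_1,\dots,y_{e-1})$ is generic in
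$$
B_w=\prod_{i\in S\setminus\{0\}}(Q_i\cap w_i^\perp)\times\prod_{i\notin S}Q_i.
$$

Let $W'\in\cW$ and $S'=S(W')$. Since $W'$ is primitive, it has a dense open subset $U'$ over $k$ such that
\begin{equation}\label{fibers}
\mbox{the fibers of }U'\to Q_T\mbox{ have dimension}\le|S'|-|T|-1
\end{equation}
for all nonempty proper $T\subset S'$. By what we just saw, $\Gamma(W')\setminus U'$ is a finite set of $K$-points.

Let $R\subset U'$ be constructible over $k(w)$. For $T\subset(S\cap S')\setminus\{0\}$, let $R_T$ be the set of $w'\in R$ for which $T$ is exactly the set of indices $i\in(S\cap S')\setminus\{0\}$ with $w'_i=w_i$. If $w'\in R_T$ and $i\in S'\setminus(T\cup\{0\})$, then $\langle w'_i,y_i\rangle=0$ is a nontrivial condition on the $i$-th factor of $B_w$, because this factor is irreducible and spans $w_i^\perp$ or the whole space. Therefore
\begin{equation}\label{count}
\dim(R_T\cap\Gamma(W'))\le\dim R_T-(|S'|-|T|-1),
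\end{equation}
where a negative dimension means that the set is empty. We apply this twice.

\medskip

{\it (i) If $w'\in\Gamma(W')$ and $w'_0=w_0$, then $W'=W$ and $w'=w$.}

\medskip

Take $R=\{w'\in U':w'_0=w_0\}$. If $T\cup\{0\}\ne S'$, then $\dim R_T\le|S'|-|T|-2$ by (\ref{fibers}), so $R_T\cap\Gamma(W')$ is empty. If $T\cup\{0\}=S'$ and $w'\in R_T$, then $S'\subset S$ and $w'=w_{S'}$. As $w$ is generic, $W_{S'}\subset W'$, so $\dim W_{S'}\le|S'|$. Primitivity of $W$ gives $S'=S$, and then $W'=W$ and $w'=w$.

This proves (i) for $w'\in U'$. In particular the component of $w$ is not contracted by the projection to $Q_0$. So $w_0$ is not a $K$-point, and no point of $\Gamma(W')\setminus U'$ maps to it.

\medskip

{\it (ii) Only finitely many $w'\in\Gamma(W')$ satisfy $\langle w_0,w'_0\rangle=0$.}

\medskip

Take $R=\{w'\in U':\langle w_0,w'_0\rangle=0\}$. Then $\dim R_T\le|S'|-|T|-1$. For $T=\emptyset$ this follows from the hypothesis, since $w$ is generic in $W$, and for $T\ne\emptyset$ it follows from (\ref{fibers}). Now (\ref{count}) gives (ii).

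\medskip

By (i), the union $\coprod_W\Gamma(W)$ maps birationally onto a curve $C\subset Q_0$ over $K$. The point $y_0$ is generic over $K$, so $y_0^\perp$ avoids the finitely many points over which this map is not bijective. Thus $\coprod_W\Omega(W)$ is identified with $C\cap y_0^\perp$ as an $N$-set. By (ii), Proposition \ref{tangent} applies to $C$, and the parts are the sections of the components of $C$.
\end{proof}

\begin{proposition}\label{orth}
Let $\cZ$ be a finite set of geometrically irreducible closed subvarieties of $X$ over $F$, of dimension at most $e$. Suppose that $\langle z_0,z'_0\rangle$ is not identically zero on $Z\times Z'$ whenever $Z,Z'\in\cZ$ have positive dimension. Then some $\gamma\in\Gal(L/F(X))$ extending $\sigma$ has no fixed point on any $\Omega(Z)$, $Z\in\cZ$.
\end{proposition}

\begin{proof}
We may discard the $Z$ with $\Omega(Z)=\emptyset$. Let $\cW$ be the set of primitive projections of the others given by Lemma \ref{block}. Proposition \ref{product} applies to $\cW$.

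Let $\gamma_0\in\Gal(L/F(X))$ be any extension of $\sigma$. Consider $W=Z_S\in\cW$, and let $m$ be the index of $S$ in ${\bf Z}/e$. Then $\gamma_0^m$ acts on $\Omega(W)$. For $\nu\in N$ we have
$$
(\nu\gamma_0)^m=\nu\,(\gamma_0\nu\gamma_0^{-1})\cdots(\gamma_0^{m-1}\nu\gamma_0^{1-m})\,\gamma_0^m.
$$
The element $\gamma_0^j\nu\gamma_0^{-j}$ fixes the algebraic closure of $k(y_i:i\ne j)$. If $0<j<m$, then $j\notin S$, so the points of $\Omega(W)$ are defined over that field. Hence $(\nu\gamma_0)^m$ acts on $\Omega(W)$ as $\nu\gamma_0^m$.

Let $B\subset\Omega(W)$ be one of the parts. The map $b\mapsto\gamma_0^{-m}b$, restricted to those $b\in B$ whose image lies in $B$, extends to a permutation $\pi_B$ of $B$. Since $|B|\ge2$, there is a permutation $\tau_B$ of $B$ without fixed points. By Proposition \ref{product}, a single $\nu\in N$ acts as $\pi_B\tau_B$ on every part $B$ of every $\Omega(W)$. Then $\nu b\ne\gamma_0^{-m}b$ for all $b\in\Omega(W)$, so $\nu\gamma_0^m$ has no fixed point there.

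Put $\gamma=\nu\gamma_0$. A fixed point of $\gamma$ on $\Omega(Z)$ would project to a fixed point of $\gamma^m$ on $\Omega(W)$, so there is none.
\end{proof}

\section{Surfaces on a Hermitian variety}

Now let $e=2$. A nonsingular Hermitian variety in $\Pn n(E)$, $n\ge4$, is the set of $F$-points of a variety $X$ with
$$
X_k=\{(x,\xi)\in\Pn n\times\check{\bf P}^n:\xi(x)=0\},
$$
where $\sigma$ exchanges the two factors. Two $F$-points $(x,\xi)$ and $(x',\xi')$ are orthogonal if and only if $\xi(x')=0$, and then also $\xi'(x)=0$. Let $y=(u,\eta)$ be the generic point of $X$, let $L$ be an algebraic closure of $k(X)$, and put
$$
\Omega(Z)=\{(x,\xi)\in Z(L):\xi(u)=\eta(x)=0\}.
$$
For fixed $(x,\xi)$ these equations cut out an irreducible subvariety of codimension $2$ in $X$. So $\Omega(Z)$ is finite if $\dim Z=2$, and empty if $\dim Z<2$. We call $Z$ a {\it Baer plane} if $Z_k$ is the graph of a projectivity from a plane in $\Pn n$ to a plane in $\check{\bf P}^n$.

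\begin{proposition}\label{herm}
Let $\cZ$ be a finite set of geometrically irreducible closed subvarieties of $X$ over $F$, of dimension at most $2$, none of which is a Baer plane. Suppose that $\xi(x')$ is not identically zero on $Z\times Z'$ whenever $Z,Z'\in\cZ$ have positive dimension. Then some $\gamma\in\Gal(L/F(X))$ extending $\sigma$ has no fixed point on any $\Omega(Z)$, $Z\in\cZ$.
\end{proposition}

\begin{proof}
We may assume that all $Z\in\cZ$ are surfaces. The two projections of $Z$ are conjugate, so they have the same dimension. If they were curves, $Z$ would be their product, and $\xi(x')$ would vanish on $Z\times Z$. Hence both projections are generically finite on $Z$.

Let $K\subset L$ be the algebraic closure of $k(u)$. By Bertini's theorem $\Gamma(Z)=Z\cap\{\xi(u)=0\}$ is an irreducible curve over $K$. The point $u$ does not lie on the image of $Z$ in $\Pn n$. So projecting $x$ from $u$ defines a morphism
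$$
\pi:\coprod_Z\Gamma(Z)\to\Pn{n-1}_K.
$$
We claim that $\pi$ is birational onto its image.

Let $z=(x,\xi)$ be the generic point of $\Gamma(Z)$. It is generic in $Z$ over $k$, and $u$ is generic in the hyperplane $\xi$ over $k(z)$. Suppose that $z'=(x',\xi')\in\Gamma(Z')$ is another point with $\pi(z')=\pi(z)$. As $z$ lies on no other member of $\cZ$, we have $z'\ne z$ in $X$.

If $x'=x$, then $z'$ is algebraic over $k(z)$, because the first projection of $Z'$ has only finitely many infinite fibers. Since $\xi'\ne\xi$, we get $\xi'(u)\ne0$, a contradiction. If $x'\ne x$, then $u\in\overline{xx'}$, and $\xi(u)=\xi(x)=0$ gives $\xi(x')=0$. By hypothesis the points of $Z'$ with $\xi(x')=0$ form a set of dimension at most $1$, defined over $k(z)$. The corresponding lines $\overline{xx'}$ sweep out a set of dimension at most $2$. It cannot contain the generic point $u$ of a hyperplane of dimension $n-1\ge3$. This proves the claim.

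Let $H_0,H_1$ be the two hyperplane classes on a resolution of $Z$. They are nef and big, and $\pi(\Gamma(Z))$ has degree $H_0\cdot H_1\ge1$. Suppose that $H_0\cdot H_1=1$. By the Hodge index theorem $H_0^2=H_1^2=1$, and the two classes are numerically equivalent. Each projection is then birational onto a plane. So the surface is rational, $H_0$ and $H_1$ are linearly equivalent, and both projections are given by the same complete net. This makes $Z$ a Baer plane, which was excluded.

Thus Lemma \ref{curves} applies to the image of $\pi$. Over $K$, the hyperplane $\eta$ is generic among those through $u$. Hence $\Gal(L/K(\eta))$ acts as the product of the symmetric groups of the sets $\Omega(Z)$, each of size at least $2$. We obtain $\gamma$ by multiplying any extension of $\sigma$ by a suitable element of this group.
\end{proof}

\begin{lemma}\label{baer}
Let $Z$ be a Baer plane with $Z(F)\ne\emptyset$, such that $\xi(x')$ is not identically zero on $Z\times Z$. Then $Z\cong\Pn2_F$, and there is a point $o\in Z(F)$ such that any two $F$-points on a line through $o$ are orthogonal.
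\end{lemma}

\begin{proof}
A form of $\Pn2$ with a rational point is trivial. On $Z_k\cong\Pn2$ the pairing $\xi(x')$ is a nonzero alternating bilinear form, so its radical is a point $o$. Up to a scalar, $\sigma$ takes the form to its transpose, hence $o$ is rational. The form vanishes on every line through $o$.
\end{proof}

\section{Partial ovoids over finite fields}

Let $F$ be a nonprincipal ultraproduct of finite fields $\F_{r_s}$ whose characteristics tend to infinity. We use two known results.

\smallskip

(A) (Ax \cite{Ax}) The field $F$ has characteristic $0$ and absolute Galois group $\widehat{\bf Z}$, and the $F$-points are Zariski dense on every geometrically irreducible variety over $F$.

\smallskip

(B) (Chatzidakis, van den Dries, Macintyre \cite{CDM}) Let the sets $B_s$ be defined over $\F_{r_s}$ by one formula with varying parameters. If their ultraproduct is nonempty and its Zariski closure has dimension $d$, then $|B_s|/r_s^d$ lies between two positive constants for almost all $s$.

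\smallskip

The next lemma is the usual field crossing form of Chebotarev's theorem, cf. \cite{FJ}.

\begin{lemma}\label{cheb}
Let $X$ be a geometrically irreducible variety over $F$, and let $Y\to X$ be a morphism of finite type with finite geometric generic fiber $\Omega$. Suppose that an element $\gamma$ of the absolute Galois group of $F(X)$ extends $\sigma$ and has no fixed point on $\Omega$. Then the points of $X(F)$ outside the image of $Y(F)$ are Zariski dense.
\end{lemma}

\begin{proof}
We may take $Y$ reduced. Let $L_0$ be a finite Galois extension of $F(X)$ over which the points of $\Omega$ are defined, let $t$ be its degree, and let $F_t$ be the extension of $F$ of degree $t$. The field of constants of $L_1=L_0F_t$ is $F_t$, and $\gamma$ has order $t$ both on $L_1$ and on $F_t$. So the fixed field $L_2$ of $\gamma$ in $L_1$ is regular over $F$, and $L_1=L_2F_t$.

Let $U\subset X$ be a sufficiently small dense open set, and let $U'$ be its normalization in $L_2$. Then $U'$ is geometrically irreducible and $Y\times_XU'\cong T\times_FU'$, where $T$ is the finite \'etale $F$-scheme given by $\Omega$ with $\sigma$ acting as $\gamma$. Since $T(F)=\emptyset$, the image of $U'(F)$ is disjoint from that of $Y(F)$. It is dense by (A).
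\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for some $M$. Then for every $s\ge1$ there are $D_s\subset A_s\subset\cP_s$ in characteristic at least $s$, such that $A_s$ has complexity at most $M$, $|A_s|\le r_s^{e+1}/s$, and the partial ovoid $D_s$ leaves fewer than $|\cP_s|/s$ points uncovered. Passing to a subsequence, we may assume that the case (O) or (U), the numbers $n,e$, and the formula defining $A_s$ do not depend on $s$.

Take ultraproducts. We obtain $D\subset A\subset X(F)$, with $X$ as in Section 3 or Section 4, and no two distinct points of $D$ are orthogonal. By (B), the closure of $A$ has dimension at most $e$. Let $\cZ$ be the set of irreducible components of the closure of $D$ in $X_k$. Each $Z\in\cZ$ contains a dense set of points of $D$, so it is defined over $F$. If $Z,Z'\in\cZ$ have positive dimension, we can choose distinct points of $D$ on them, so the pairing is not identically zero on $Z\times Z'$.

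Represent each $Z$ by varieties $Z_s$ over $\F_{r_s}$. By \L o\'s's theorem, $D_s$ lies in the union of the sets $Z_s(\F_{r_s})$ for almost all $s$. In case (U), remove the Baer planes from $\cZ$. By Lemma \ref{baer}, each of them contains at most $r_s+1$ points of $D_s$. A point covers $O(|\cP_s|/r_s^2)$ points, so the points of $D_s$ on Baer planes cover only $o(|\cP_s|)$ points.

Let $Y\to X$ be the disjoint union of the incidence varieties of the remaining $Z\in\cZ$. Its geometric generic fiber is $\coprod\Omega(Z)$. By Proposition \ref{orth} or \ref{herm} and Lemma \ref{cheb}, the definable set
$$
B=\{y\in X(F): y\mbox{ is orthogonal to no point of }Z(F),\ Z\in\cZ\}
$$
is Zariski dense in $X$. By (B) there is an $\varepsilon>0$ with $|B_s|\ge\varepsilon|\cP_s|$ for almost all $s$. Hence $D_s$ leaves at least $(\varepsilon-o(1))|\cP_s|$ points uncovered, a contradiction.
\end{proof}

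\begin{corollary}\label{sharp}
Fix $n$, and let $M$ be sufficiently large in terms of $n$. In characteristic at least $p_0(M)$, the least size of a maximal partial ovoid of complexity at most $M$ over $\F_q$ is

\smallskip

(a) $\Theta(q^2)$ on a nonsingular quadric in $PG(n,q)$, $n\ge5$;

\smallskip

(b) $\Theta(q^3)$ on a nonsingular Hermitian variety in $PG(n,q^2)$, $n\ge4$.

\smallskip

\noindent
The implied constants depend only on $M$.
\end{corollary}

\begin{proof}
The lower bounds are Theorem \ref{main} with $r=q$ and $A=D$. The quadric has a solid section $Q^-(3,q)$, with $q^2+1$ points. The Hermitian variety has a nonsingular plane section, with $q^3+1$ points. Each is a partial ovoid which meets every hyperplane, so it is maximal.
\end{proof}

The second part of the next corollary concerns the blocking sets of inversive planes, for which Bruen and Rothschild \cite{BR} proved a linear lower bound.

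\begin{corollary}
For every $M$ there are $p_0$ and $c>0$ such that, for $q=r^e$ of characteristic at least $p_0$, the following sets have more than $c\,qr$ elements whenever they have complexity at most $M$ over $\F_r$:

\smallskip

(a) a maximal partial spread of $PG(3,q)$, viewed on the Klein quadric;

\smallskip

(b) a set of points that meets every circle of the inversive plane $Q^-(3,q)$, viewed in $Q^-(5,q)$.
\end{corollary}

\begin{proof}
Part (a) is Theorem \ref{main} for $Q^+(5,q)$. A set as in (b) is a partial ovoid of $Q^-(5,q)$. It covers $y$ unless $y^\perp$ cuts the solid of $Q^-(3,q)$ in a tangent plane. This happens for a proportion $O(1/q)$ of the points $y$, so Theorem \ref{main} applies again.
\end{proof}

\section{Six conics on the elliptic quadric in characteristic two}

Let $q=4^h\ge16$, and let $\Tr:\F_q\to\F_2$ be the trace. Notice that $\Tr(1)=0$. Write $[\ ,\ ]$ for the determinant on $\F_q^2$, and give $V=\F_q^2\oplus\F_q^2$ the symplectic form
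$$
\omega((x,y),(x',y'))=[x,x']+[y,y'].
$$
If $R$ is a quadratic form with polar form $\omega$, its Arf invariant is $\Arf(R)=\Tr\sum R(e_i)R(f_i)$, computed in any symplectic basis $e_i,f_i$. On a non-isotropic line $\ell$ of ${\bf P}(V)$, the form $R$ has two zeros if $\Arf(R|_\ell)=0$ and none otherwise.

A bar denotes conjugation in $\F_4$. For each of the five points of $\Pn1(\F_4)$ choose a representative $a\in\F_4^2$ and a vector $b\in\F_4^2$ with $[a,b]=1$. Define six lines over $\F_4$ by
$$
\ell_\infty=\F_q^2\oplus0,\qquad \ell_a={\rm span}\,\{(0,\bar a),(a,\bar b)\}.
$$
They are non-isotropic, and the given basis of $\ell_a$ is symplectic. Part (a) of the next lemma shows that they form a double six together with their polar lines; for the double six over $\F_4$ see \cite{Hi}.

\begin{lemma}\label{arf}
(a) The pairing induced by $\omega$ between any two of the six lines has rank one.

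\smallskip

(b) Every quadratic form $R$ on $V$ with polar form $\omega$ satisfies
$$
\Arf(R|_{\ell_\infty})+\sum_a\Arf(R|_{\ell_a})=\Arf(R).
$$
\end{lemma}

\begin{proof}
(a) This is clear for $\ell_\infty$ and $\ell_a$. Let $\ell_c$ be a second line of the five, with $[c,d]=1$. The matrix of the pairing between $\ell_a$ and $\ell_c$ is
$$
\begin{pmatrix}[\bar a,\bar c]&[\bar a,\bar d]\\ {}[\bar b,\bar c]&[a,c]+[\bar b,\bar d]\end{pmatrix}.
$$
Its first entry is nonzero. By the Pl\"ucker relation its determinant is $[\bar a,\bar c][a,c]+[\bar a,\bar b][\bar c,\bar d]=1+1=0$.

(b) Write $R(x,y)=R_1(x)+R_2(y)$, where both binary forms have middle coefficient $1$. Then
$$
\Arf(R|_{\ell_a})=\Tr\big(R_2(\bar a)(R_1(a)+R_2(\bar b))\big)=\Arf(R_2)+\Tr(R_1(a)R_2(\bar a)).
$$
Since $\Arf(R)=\Arf(R_1)+\Arf(R_2)$, it is enough to see that $\sum_aR_1(a)R_2(\bar a)=1$.

The summand does not depend on which of the three representatives $a$ is chosen, so we may sum over all $a=(a_0,a_1)\in\F_4^2$. The monomials that occur are $a_0^{i+2j}a_1^{6-i-2j}$ with $0\le i,j\le2$. Such a monomial has sum $1$ if both exponents are positive multiples of $3$, and sum $0$ otherwise. Only $i=j=1$ contributes, and its coefficient is $1$.
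\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Fix a form $R_0$ with polar form $\omega$ and $\Arf(R_0)=1$. Then $Q^-(5,q)$ is the quadric
$$
R_0(w)+s^2+st=0,\qquad (w,s,t)\in V\oplus\F_q^2.
$$
Its points with $t=0$ are the $\hat w=(w,\sqrt{R_0(w)},0)$, $w\in{\bf P}(V)$. Two of them are orthogonal exactly when $\omega(w,w')=0$, and a non-isotropic line gives a conic. Let $D$ consist of the points $\hat w$, where $w$ lies on one of the six lines and is not defined over $\F_4$. Then $|D|=6(q-4)$.

Distinct points on one of the lines are not orthogonal. By Lemma \ref{arf}(a), the pairing between two different lines is a product of two nonzero linear forms over $\F_4$, so it vanishes only if one of the two points is defined over $\F_4$. Hence $D$ is a partial ovoid.

A point $P=(v,s,1)$ of the quadric is orthogonal to $\hat w$ if and only if $w$ is a zero of
$$
R_v=R_0+\omega(v,\cdot)^2.
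$$
Expanding in a symplectic basis, and using $R_0(v)=s^2+s$, we find
$$
\Arf(R_v)=\Arf(R_0)+\Tr R_0(v)=1.
$$
By Lemma \ref{arf}(b), the restrictions of $R_v$ to the six lines cannot all have Arf invariant $1$. So $R_v$ has two zeros $w,w'$ on one of the lines, and $P$ is covered unless both are defined over $\F_4$. There are $6\cdot10$ such pairs, and for each of them $\hat w^\perp\cap\hat w'^\perp$ meets the quadric in $q^2+1$ points.

Finally, a point $\hat w$ is covered unless $w^\perp\cap\ell_\infty$ is a single point defined over $\F_4$, which happens for $5q^2$ points $w$. Altogether at most $60(q^2+1)+5q^2\le66q^2$ points are uncovered.
\end{proof}

\begin{remark}{\rm
Theorem \ref{six} does not give a maximal partial ovoid of linear size. The sixty exceptional quadrics are themselves partial ovoids of size $q^2+1$, and we do not know if $D$ can be completed by adding $O(q)$ points.}
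\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AGY]{AGY} S. Asgarli, D. Ghioca, C. H. Yip, Plane curves giving rise to blocking sets over finite fields, {\it Des. Codes Cryptogr.} {\bf 91} (2023).

\bibitem[Ax]{Ax} J. Ax, The elementary theory of finite fields, {\it Ann. of Math.} {\bf 88} (1968), 239--271.

\bibitem[BR]{BR} A. Bruen, B. Rothschild, Lower bounds on blocking sets, {\it Pacific J. Math.} {\bf 118} (1985), 303--311.

\bibitem[CDM]{CDM} Z. Chatzidakis, L. van den Dries, A. Macintyre, Definable sets over finite fields, {\it J. Reine Angew. Math.} {\bf 427} (1992), 107--135.

\bibitem[CCMP]{CCMP} A. Cossidente, B. Csajb\'ok, G. Marino, F. Pavese, Small complete caps in $PG(4n+1,q)$, {\it Bull. Lond. Math. Soc.} {\bf 55} (2023), 522--535.

\bibitem[DKMS]{DKMS} J. De Beule, A. Klein, K. Metsch, L. Storme, Partial ovoids and partial spreads of classical finite polar spaces, {\it Serdica Math. J.} {\bf 34} (2008), 689--714.

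\bibitem[EH]{EH} G. Ebert, J. Hirschfeld, Complete systems of lines on a Hermitian surface over a finite field, {\it Des. Codes Cryptogr.} {\bf 17} (1999), 253--268.

\bibitem[En]{En} A. Entin, Monodromy of hyperplane sections of curves and decomposition statistics over finite fields, {\it Int. Math. Res. Not.} (2021).

\bibitem[FJ]{FJ} M. Fried, M. Jarden, {\it Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem[GS]{GS} A. G\'acs, T. Sz\H onyi, On maximal partial spreads in $PG(n,q)$, {\it Des. Codes Cryptogr.} {\bf 29} (2003), 123--129.

\bibitem[Gl]{Gl} D. Glynn, A lower bound for maximal partial spreads in $PG(3,q)$, {\it Ars Combin.} {\bf 13} (1982), 39--40.

\bibitem[Hi]{Hi} J. Hirschfeld, The double-six of lines over $PG(3,4)$, {\it J. Austral. Math. Soc.} {\bf 4} (1964), 83--89.

\bibitem[SV]{SV} J. Schillewaert, J. Verstra\"ete, Maximal independent sets in set systems, arXiv:2611.20167.

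\bibitem[Se]{Se} B. Segre, On complete caps and ovaloids in three-dimensional Galois spaces of characteristic two, {\it Acta Arith.} {\bf 5} (1959), 315--332.

\bibitem[U]{U} E. Ughi, On $(k,n)$-blocking sets which can be obtained as a union of conics, {\it Geom. Dedicata} {\bf 26} (1988), 241--245.

\end{thebibliography}

\end{document}
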